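# Disjoint cosets in groups and common divisors of their indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2004 Z.-W. Sun conjectured that among any $k>1$ pairwise disjoint cosets of finite index in a group, there are two whose indices have greatest common divisor at least $k$. We disprove this conjecture, even for partitions of finite metabelian groups. Moreover, for every $\varepsilon>0$ and every sufficiently large $k$, we construct $k$ disjoint cosets for which all these common divisors are at most $k-k^{1-\varepsilon}$. In the opposite direction, we prove that in an arbitrary group one of the common divisors is always $\gg k/(\log\log k)^3$. This improves the bound obtained by Fornal and Y.-C. Sun for the integers.

*2020 Mathematics Subject Classification.* Primary 20D60; Secondary 05B40, 11B25.

## 1. Introduction

Consider finitely many left cosets

$$\mathcal A=\{a_iG_i\}_{i=1}^k\tag{1.1}$$

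of subgroups of finite index in a group $G$, and write $n_i=[G:G_i]$. We call (1.1) a *disjoint system* if its members are pairwise disjoint, and a *partition* if they also cover $G$. For $k\ge2$ put

$$D(\mathcal A)=\max_{1\le i<j\le k}\gcd(n_i,n_j).$$

The cosets of a single subgroup of index $k$ form a partition with $D(\mathcal A)=k$. Z.-W. Sun [S06, Conjecture 1.2] predicted that this example is extremal.

**Conjecture 1.1** (Z.-W. Sun, 2004). *Every disjoint system (1.1) with $k\ge2$ satisfies $D(\mathcal A)\ge k$.*

Sun verified the conjecture for $k=2$ and for $p$-groups. W.-J. Zhu [Z08] proved it for $k=3,4$, and K. O'Bryant [O07] proved it for $G=\mathbb Z$ and $k\le20$. In their work on the Herzog–Schönheim conjecture, L. Margolis and O. Schnabel [MS] showed that the indices of at most four disjoint cosets are always the moduli of disjoint residue classes. M. Menon [M26] showed that this fails for five cosets, but his examples satisfy Conjecture 1.1.

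For large $k$, the strongest result in the literature concerns the integers [FS].

**Theorem 1.1** (J. Fornal and Y.-C. Sun, 2026). *If (1.1) is a disjoint system in $\mathbb Z$, then*

$$D(\mathcal A)\gg k\exp\left(-(2+o(1))\sqrt{\frac{\log k}{\log\log k}}\right).$$

Its proof uses the Chinese remainder theorem and Fourier analysis on cyclic groups. We are not aware of any earlier bound of this kind for general groups.

Our first result shows that Conjecture 1.1 is false.

**Theorem 1.2.** *For every prime $p\ge5$, some finite metabelian group has a partition (1.1) with*

$$D(\mathcal A)\le k-\left\lfloor\frac{p+1}6\right\rfloor .$$

*Remark* 1.1. For $p=5$ the group has order $6^45^n$ for some $n$. The partition consists of $|G|/5-1$ cosets of size $5$, one of size $2$ and one of size $3$. Thus $k=|G|/5+1$ and $D(\mathcal A)=|G|/5$.

It is then natural to ask for the true bound.

*Definition* 1.1. For a positive integer $D$, let $F(D)$ be the supremum of $k$ over all disjoint systems (1.1), in all groups, with $\gcd(n_i,n_j)\le D$ for all $i\ne j$.

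Conjecture 1.1 asserts that $F(D)=D$. The next theorem shows that it fails for all large $D$, and that no power-saving error term can repair it.

**Theorem 1.3.** *For every $\varepsilon>0$ and every sufficiently large $D$, we have*

$$F(D)\ge D+D^{1-\varepsilon}.$$

*Systems of this size exist in finite metabelian groups.*

Nevertheless, Sun's prediction is nearly correct in every group.

**Theorem 1.4.** *There is an absolute constant $C$ such that*

$$F(D)\le C\,D(\log\log D)^3\qquad\text{for all }D\ge16.$$

The two theorems immediately give the following.

**Corollary 1.1.** *Let $\varepsilon>0$ and let $k$ be sufficiently large. The least value of $D(\mathcal A)$ over all disjoint systems of $k$ cosets satisfies*

$$\frac{k}{(\log\log k)^3}\ll\min_{\mathcal A}D(\mathcal A)\le k-k^{1-\varepsilon}.$$

*Remark* 1.2. (a) The lower bound extends Theorem 1.1 to all groups, and it is stronger than Theorem 1.1 even for $\mathbb Z$. It does not use the classification of finite simple groups.

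(b) Our counterexamples are not nilpotent, and we do not decide Conjecture 1.1 for $G=\mathbb Z$.

We also do not close the gap between Theorems 1.3 and 1.4. We expect the lower bound to be nearer the truth.

**Conjecture 1.2.** *$F(D)=(1+o(1))D$ as $D\to\infty$.*

We write $C_n$ for the cyclic group of order $n$. A positive integer is *$y$-smooth* if all its prime factors are at most $y$. We let $\omega(w)$ be the number of distinct prime factors of $w$, and $P^-(w)$ the least one. The Mycielski function is $f(\prod p^{\alpha_p})=\sum\alpha_p(p-1)$.

Section 2 develops the group-theoretic tools, and Section 3 proves Theorems 1.2–1.4.

## 2. Combinatorial Properties of Disjoint Systems

*Definition* 2.1. Let $c>1$ be an integer. A *$c$-tile* in a finite group $Q$ is a left coset of a subgroup of order $c$. A subset of $Q$ is *$c$-tileable* if it is a disjoint union of $c$-tiles.

For $S\subseteq Q$ we put $\widehat S=\sum_{s\in S}s\in\mathbb Z[Q]$. We identify $Q$ with the first factor of any direct product $Q\times M$.

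The following theorem turns an identity in the group ring into a genuine tiling.

**Theorem 2.1.** *Let $X\subseteq Q$, and suppose that*

$$\widehat X=\sum_{s=1}^N\varepsilon_s\widehat{T_s},\tag{2.1}$$

*where $N\ge1$, each $\varepsilon_s=\pm1$, and each $T_s\subseteq Q$ is $c$-tileable. Then $(Q\times C_c^m)\setminus X$ is $c$-tileable for $m=\lfloor3\log_2N\rfloor+5$.*

*Proof.* Put $n=m-1$. For each prime $p\mid c$ we have $N^3p^3<p^n$. Hence we can greedily choose $N$ vectors in $\mathbb F_p^n$ such that any four or fewer of them are linearly independent. By the Chinese remainder theorem, $C_c^n$ has cyclic subgroups $L_1,\dots,L_N$ of order $c$ such that the sum of any four or fewer of them is direct.

Write $C_c^m$ additively as $M=C_c^n\oplus L_0$, and let $L_s^*=L_s\setminus\{0\}$. Define

$$B_s=L_s^*\quad\text{if }\varepsilon_s=1,\qquad B_s=L_s^*+L_0^*\quad\text{if }\varepsilon_s=-1 .$$

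The sets $T_s\times B_s$ are $c$-tileable, pairwise disjoint, and disjoint from $X\times\{0\}$.

Fix $x\in Q$. Let $Z$ be the union of those $B_s$ with $x\in T_s$, together with $\{0\}$ if $x\in X$. It suffices to show that $M\setminus Z$ is $c$-tileable.

By (2.1), the indices $s$ with $x\in T_s$ can be arranged in pairs $(s,t)$ with $\varepsilon_s=1$ and $\varepsilon_t=-1$. If $x\in X$, exactly one index is left unpaired, and its sign is positive. Otherwise none is left.

To a pair $(s,t)$ attach the set

$$Y=\big((L_s+L_t)\setminus\{0\}\big)+L_0 .$$

It contains $B_s\cup B_t$, and $Y\setminus(B_s\cup B_t)$ is the disjoint union of

$$(L_s+L_t)\setminus L_s\qquad\text{and}\qquad\big((L_s+L_t)\setminus L_t\big)+L_0^* .$$

The first is a union of cosets of $L_s$, and the second is a union of cosets of $L_t$.

To an unpaired index $s$ attach $Y=L_s+L_0$. Removing $B_s\cup\{0\}=L_s$ from it leaves a union of cosets of $L_s$.

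The sets $Y$ are pairwise disjoint by the choice of the $L_s$. Each is a union of cosets of $L_0$, so the rest of $M$ is also a union of cosets of $L_0$. This tiles $M\setminus Z$. ∎

*Remark* 2.1. The idea of converting weighted covers into tilings by adding dimensions appears in the work of Gruslys, Leader and Tan [GLTa] and of Gruslys, Leader and Tomon [GLTo].

Frobenius groups supply many identities of the form (2.1).

**Lemma 2.1.** *Let $c>1$ be squarefree. Let $V$ be a finite abelian group with an automorphism $\sigma$ of order $c$ such that $\sigma^j$ fixes only the identity for $0<j<c$. Put $Q=(V\rtimes\langle\sigma\rangle)\times C_c$. If $X\subseteq V$ and $c$ divides $|X|$, then $\widehat X$ is a sum of at most $|Q|^2$ terms $\pm\widehat T$, where each $T$ is a $c$-tile of $Q$.*

*Proof.* For $\alpha\in\mathbb Z[Q]$, let $\|\alpha\|$ be the least number of such terms with sum $\alpha$, or $\infty$ if there is no such representation. This quantity is subadditive, and it is invariant under left multiplication by elements of $Q$.

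Put $H=\langle\sigma\rangle$. Then $H\times C_c$ is the direct product of groups $E_p\cong C_p^2$, one for each prime $p\mid c$. Summing over the $p+1$ subgroups $L$ of order $p$ in $E_p$ gives

$$p=\sum_L\widehat L-\widehat{E_p}.$$

Here $E_p$ is a union of $p$ cosets of size $p$. Multiplying these identities, we obtain

$$\|c\|\le\prod_{p\mid c}(2p+1)\le c^3 .$$

For $0<j<c$, the elements $v\sigma^jv^{-1}$ with $v\in V$ run through $V\sigma^j$ exactly once. Therefore

$$\sum_{v\in V}\widehat{vHv^{-1}}=|V|+\widehat{VH}-\widehat V,$$

and hence $\big\||V|-\widehat V\big\|\le2|V|$.

Since $H$ acts freely on $V\setminus\{1\}$, we have $c\mid|V|-1$. For $v\in V$ we have $(v-1)\widehat V=0$, so

$$v-1=(v-1)\big(|V|-\widehat V\big)-\frac{|V|-1}{c}\,(v-1)\,c .$$

Thus $\|v-1\|\le4|V|+2|V|c^2\le3|V|c^2$. Finally, $\widehat X=\sum_{v\in X}(v-1)+(|X|/c)\,c$ gives $\|\widehat X\|\le4|V|^2c^2\le|Q|^2$. ∎

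Combining this with Theorem 2.1 yields the following.

**Corollary 2.1.** *In the situation of Lemma 2.1, there is a metabelian group $G=Q\times C_c^m$ with $m\le6\log_2|Q|+5$ such that $G$ and $G\setminus X$ are both $c$-tileable.*

**Corollary 2.2.** *For $i=1,2$, let $X_i$ be a subset of a finite group $\Gamma_i$ such that $\Gamma_i$ and $\Gamma_i\setminus X_i$ are $c_i$-tileable. Put $G=\Gamma_1\times\Gamma_2\times C_{c_1c_2}^{11}$. Then $G$ and $G\setminus(X_1\times X_2)$ are $c_1c_2$-tileable.*

*Proof.* Write $\widehat{X_i}=\widehat{\Gamma_i}-\widehat{\Gamma_i\setminus X_i}$ and multiply. This gives (2.1) for $X_1\times X_2$, with $N=4$ and $c=c_1c_2$. ∎

The upper bound rests on the next inequality. For $G=\mathbb Z$ it follows from the Chinese remainder theorem. In general $G_i$ need not lie in a subgroup of index $g_i$, so a different argument is required.

**Theorem 2.2.** *Let $z\ge1$, and let (1.1) be a disjoint system. Suppose that $n_i=g_ih_i$, where $g_i\le z$ for all $i$, and the integers $h_1,\dots,h_k$ are pairwise coprime and have no prime factor $\le z$. Then*

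$$\sum_{i=1}^k\frac1{g_i}\le1 .$$

*Proof.* We first consider arbitrary subgroups $G_1,\dots,G_k$ with such indices. Put $H=G_k$. For $i<k$, the index $[H:H\cap G_i]$ is at most $n_i$. It is divisible by $h_i$, because $h_i$ divides $[G:H\cap G_i]$ and is coprime to $n_k$. Hence

$$[H:H\cap G_i]=g_i'h_i\qquad\text{with }g_i'\le g_i.\tag{2.2}$$

So the subgroups $H\cap G_i$ of $H$ satisfy the same hypothesis on their indices. By induction on $k$,

$$\Big[G:\bigcap_{i=1}^kG_i\Big]=g\,h_1\cdots h_k\qquad\text{with $g$ a $z$-smooth integer}.\tag{2.3}$$

We now prove the theorem by induction on $k$, the case $k\le1$ being trivial. For $i<k$, let $\Omega_i$ be the set of left cosets of $H$ that meet $a_iG_i$. By (2.2),

$$|\Omega_i|=[G_i:G_i\cap H]=\frac{n_kg_i'}{g_i}.$$

For a fixed coset $yH$, the nonempty sets $y^{-1}a_iG_i\cap H$ with $i<k$ are disjoint left cosets of the subgroups $G_i\cap H$ in $H$. The induction hypothesis gives

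$$\sum_{i<k,\ yH\in\Omega_i}\frac1{g_i'}\le1 .$$

Summing over all $yH\in\bigcup_{i<k}\Omega_i$, we get

$$n_k\sum_{i<k}\frac1{g_i}\le\Big|\bigcup_{i<k}\Omega_i\Big|.\tag{2.4}$$

Each $\Omega_i$ is invariant under left multiplication by $K=\bigcap_{j<k}a_jG_ja_j^{-1}$. By disjointness, no $\Omega_i$ contains $a_kH$. Hence the whole $K$-orbit of $a_kH$ lies outside $\bigcup_{i<k}\Omega_i$.

By (2.3), applied to the subgroups $a_jG_ja_j^{-1}$ with $j<k$, the index $[G:K]$ is coprime to $h_k$. Therefore the size $[K:K\cap a_kHa_k^{-1}]$ of this orbit is a multiple of $h_k$. The right side of (2.4) is thus at most $n_k-h_k=n_k(1-1/g_k)$, as required. ∎

## 3. Proofs of Theorems 1.2–1.4

*Proof of Theorem 1.2.* Put $\mu=\lfloor(p+1)/6\rfloor$, and let $S$ be the set of integers strictly between $p/3$ and $2p/3$. Then $|S|=2\mu$. Since $S$ is invariant under $h\mapsto p-h$, its elements have sum $\mu p$. If $h<h'$ belong to $S$, then $h'<2h$, so

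$$\operatorname{lcm}(h,h')\ge3h>p.\tag{3.1}$$

Let $L$ be the product of the elements of $S$, and let $\zeta$ be a primitive $p$th root of unity. Let $V$ be the additive group of $\mathbb Z[\zeta]/L\mathbb Z[\zeta]$, and let $\sigma$ be multiplication by $\zeta$. For $0<j<p$, the element $1-\zeta^j$ divides $p$ in $\mathbb Z[\zeta]$, and $p$ is coprime to $L$. Hence $\sigma^j$ fixes only $0$.

The sets

$$A_h=h\zeta+(L/h)\mathbb Z\subseteq V\qquad(h\in S)$$

are pairwise disjoint cosets with $|A_h|=h$. Their union $X$ has $\mu p$ elements. By Corollary 2.1, $V$ lies in a finite metabelian group $G$ such that $G\setminus X$ is $p$-tileable.

Put $D=|G|/p$. The $D-\mu$ tiles and the $2\mu$ cosets $A_h$ form a partition of $G$ with $k=D+\mu$ members. Each tile has index $D$. By (3.1), for distinct $h,h'\in S$ we have

$$\gcd\left(\frac{|G|}h,\frac{|G|}{h'}\right)=\frac{|G|}{\operatorname{lcm}(h,h')}<D .$$

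Thus $D(\mathcal A)\le D=k-\mu$. ∎

For Theorem 1.3 we first build a more economical example. We then adapt it to every large value of the parameter, and finally amplify it.

*Definition* 3.1. Let $x\ge1$ be real. An *$x$-system* is a disjoint system in a finite metabelian group such that $\gcd(n_i,n_j)\le x$ for all $i\ne j$. Its *excess* is $k-x$. A member is *large* if its index exceeds $x$. The system has *type* $(R,b)$ if the index of every large member is $b$-smooth and at most $Rx$.

**Lemma 3.1.** *For arbitrarily large $r$, there are an integer $D_0\le2^{r^{5/3}}$ and a $D_0$-system of type $(4^r,r^2)$ with excess at least $2^{r/6}-1$.*

*Proof.* Let $w$ be large, let $c$ be the product of the primes up to $w$, and put

$$\lambda=2\operatorname{lcm}(1,2,\dots,\lfloor w/2\rfloor).$$

Then $p-1\mid\lambda$ for every prime $p\mid c$. So $q^\lambda\equiv1\pmod c$ whenever $q$ is coprime to $c$. By the prime number theorem, $\lambda=c^{1/2+o(1)}$.

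Let $r$ be the largest power of $2$ such that $(c/4,c/2]$ contains $2r$ primes. Then $r=c^{1-o(1)}$. Choose $2r$ distinct primes $q_l,q_l'$ ($1\le l\le r$) in this interval. They are coprime to $c$.

For each $l$, let

$$V_l=\mathbb F_{q_l^\lambda}\times\mathbb F_{(q_l')^\lambda},$$

and let $\sigma_l$ multiply each coordinate by a field element of order $c$. For $\vartheta\in\mathbb F_{q_l^\lambda}\setminus\mathbb F_{q_l}$, the cosets

$$A_{l,0}=\mathbb F_{q_l}\times\{0\},\qquad A_{l,1}=\{\vartheta\}\times\mathbb F_{q_l'}$$

are disjoint. Since $q_l+q_l'\le c$, they lie in a set $X_l\subseteq V_l$ with exactly $c$ elements. Corollary 2.1 gives a metabelian group $\Gamma_l$ with $\log|\Gamma_l|\ll\lambda\log^2c$ such that $\Gamma_l$ and $\Gamma_l\setminus X_l$ are $c$-tileable.

Combine these groups in pairs by Corollary 2.2, and repeat this for $\log_2r$ rounds. Each round multiplies the total order by $c^{11r}$. We obtain a metabelian group $G$ of $c$-smooth order, with

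$$\log|G|\ll r\lambda\log^2c+r\log r\log c=r^{3/2+o(1)},$$

such that $G\setminus X$ is $c^r$-tileable, where $X=X_1\times\cdots\times X_r$. Put $D_0=|G|/c^r$. As $|X|=c^r$, the set $G\setminus X$ consists of $D_0-1$ cosets of index $D_0$.

Each word $(\epsilon_1,\dots,\epsilon_r)\in\{0,1\}^r$ gives a coset $\prod_lA_{l,\epsilon_l}\subseteq X$ of index at most $4^rD_0$. These cosets are pairwise disjoint. A Hamming ball of radius $r/4$ contains at most $2^{5r/6}$ words, so we can greedily choose at least $2^{r/6}$ words at mutual distances at least $r/4$.

For two chosen words, the least common multiple of the sizes of their cosets is at least $(c/4)^{5r/4}$. This is at least $c^r$ once $c\ge4^5$. Their indices therefore have greatest common divisor at most $D_0$. The chosen cosets and the $D_0-1$ tiles form the required system, since $c\le r^2$ for large $w$. ∎

Systems can be *glued* along a partition $\{c_\nu+d_\nu\mathbb Z\}_\nu$ of $\mathbb Z$ with all $d_\nu\le x$. Suppose that $\mathcal A_\nu$ is an $(x/d_\nu)$-system in a group $\Gamma_\nu$, and let $d$ be a common multiple of the $d_\nu$. For each $\nu$ and each $A\in\mathcal A_\nu$, take the set of elements of

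$$\mathbb Z/d\mathbb Z\times\prod_\nu\Gamma_\nu$$

whose first coordinate is congruent to $c_\nu$ modulo $d_\nu$ and whose $\Gamma_\nu$-coordinate lies in $A$. This is a coset whose index is $d_\nu$ times that of $A$.

These cosets are pairwise disjoint. They form an $x$-system provided that

$$\text{new indices coming from large members of different }\mathcal A_\nu\text{ have gcd at most }x.\tag{3.2}$$

Since $\sum_\nu1/d_\nu=1$, the excess of this system is the sum of the excesses of the $\mathcal A_\nu$.

**Lemma 3.2.** *Let $v$ be a positive integer and let $x\ge v$. An $(x/v)$-system with excess $E$ yields an $x$-system with excess at least $E-f(v)$. The indices of its large members are $v$ times the indices of the large members of the given system.*

*Proof.* Split $\mathbb Z$ successively by the prime factors of $v$, each time refining only the class containing $0$. This gives a partition consisting of $v\mathbb Z$ and $f(v)$ other classes, whose moduli divide $v$.

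Use the given system on $v\mathbb Z$. On each other class, of modulus $d$, use the singletons of $C_{\lfloor x/d\rfloor}$. They form an $(x/d)$-system with excess greater than $-1$ and no large member. So (3.2) holds trivially, and gluing gives the result. ∎

**Lemma 3.3.** *For arbitrarily large $r$ there is $x_0\ge1$ with the following property. For every real $x\ge x_0$, there is an $x$-system of type $(4^r,2^{r/30})$ with excess at least $2^{r/6-1}-\log_2(x/x_0)$.*

*Proof.* Take a large $r$ and $D_0$ as in Lemma 3.1. We will approximate $x/D_0$ by an integer $v$ with $f(v)$ small.

Put $K=\lceil r^{6/7}\rceil$, $n=2^K$ and $\delta_0=\log2$. For $1\le j\le K$, put

$$\delta_j=\sum_{i=0}^j(-1)^{i+1}\binom ji\log(n+i)=\log\frac{U_j}{U_j'} ,$$

where each of $U_j,U_j'$ is a product of $2^{j-1}$ integers from $[n,2n]$. By the mean value theorem for finite differences, $\delta_j=(j-1)!/\xi_j^{\,j}$ for some $\xi_j\in[n,n+j]$. Hence

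$$\frac{\delta_{j-1}}{\delta_j}\le n\Big(1+\frac jn\Big)^j\le3n,\qquad\delta_K\le\Big(\frac Kn\Big)^K\le2^{-K^2/2}\le\log\Big(1+\frac1{D_0}\Big).$$

Let $x_0=D_0\prod_{j=1}^K(U_j')^{3n}$. For $x\ge x_0$, the greedy algorithm gives

$$\log(x/x_0)=\sum_{j=0}^K\alpha_j\delta_j+\rho,\qquad0\le\rho<\delta_K,$$

with $\alpha_0=\lfloor\log_2(x/x_0)\rfloor$ and integers $0\le\alpha_j\le3n$ for $j\ge1$. The integer

$$v=2^{\alpha_0}\prod_{j=1}^KU_j^{\alpha_j}(U_j')^{3n-\alpha_j}$$

satisfies $D_0\le x/v<D_0+1$. Apart from the factor $2^{\alpha_0}$, it is a product of at most $3n^2$ integers not exceeding $2n$. So $v$ is $2n$-smooth and $f(v)\le\alpha_0+6n^3$.

The system of Lemma 3.1 is an $(x/v)$-system with excess at least $2^{r/6}-2$. Apply Lemma 3.2 to it. The result follows because $n=2^{o(r)}$. ∎

*Proof of Theorem 1.3.* Fix an integer $t\ge3$. Take $r$ and $x_0$ as in Lemma 3.3, with $r$ large in terms of $t$. Put

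$$R=4^r,\qquad b_0=2^{r/30},\qquad E_0=b_0^5/2,$$

and define recursively

$$b_{j+1}=b_j^{1+1/t},\qquad s_j=\left\lceil\frac{\log R}{\log b_j}\right\rceil,\qquad E_{j+1}=\frac{E_jb_j^t}2,\qquad x_{j+1}=x_j\,b_{j+1}^{s_j(t+1)}.$$

Then $s_j\le60$ and $E_j\ge b_j^4$ for all $j$, and $s_j=1$ for large $j$. We prove the following statement by induction on $j$.

$(S_j)$ *For every real $x\ge x_j$, there is an $x$-system of type $(R,b_j)$ with excess at least $E_j-\log_2(x/x_j)$.*

Lemma 3.3 is $(S_0)$. Assume $(S_j)$, and write $b=b_j$ and $s=s_j$. By Lemma 3.2 with $v$ a power of $2$, it suffices to treat $x_{j+1}\le x<2x_{j+1}$ and to obtain excess at least $E_{j+1}$.

Put $\eta=1/(t(t+1))$. For $0\le i\le t$, let $I_i$ be the set of primes in $(b^{1+i\eta},b^{1+(i+1)\eta}]$. All these primes lie in $(b,b_{j+1}]$. Since $b$ is large, $I_0$ is nonempty and $|I_{i+1}|\ge\max I_i$ for $i<t$.

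We build a labelled partition of $\mathbb Z$. Start with $\mathbb Z$ itself, labelled by one prime $P_0\in I_0$. A class with label $(P_0,\dots,P_i)$, where $i<t$, has modulus $P_0\cdots P_{i-1}$. Split it into $P_i$ classes, and extend its label by a different prime of $I_{i+1}$ for each of them. We end with at least $b^t$ classes, whose labels $(P_0,\dots,P_t)$ are distinct.

Consider one such class. Its modulus is $d=P_0\cdots P_{t-1}$. Put $u=(P_0\cdots P_t)^s$, so that

$$x_j\le x/u\le2x_jb_{j+1}^{s(t+1)}.$$

Apply $(S_j)$ to $x/u$, and then Lemma 3.2 with $v=u/d$. We get an $(x/d)$-system with excess at least

$$E_j-1-s(t+1)\log_2b_{j+1}-s(t+1)b_{j+1}\ge E_j/2 .$$

Now glue these systems. A large member coming from the above class has index $n=un'\le Rx$, where $n'$ is $b$-smooth. Let $\tilde n$ be the index of a large member coming from another class. Some prime $P$ occurs in the first label but not in the second. Since $P>b$, we have $P^s\mid n$ and $P\nmid\tilde n$. Therefore

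$$\gcd(n,\tilde n)\le n/P^s\le Rx/b^s\le x .$$

So (3.2) holds. The glued system has type $(R,b_{j+1})$ and excess at least $b^tE_j/2=E_{j+1}$. This proves $(S_{j+1})$.

Summing geometric series, we find that as $j\to\infty$,

$$\log E_j\sim t^2\log b_j,\qquad\log x_{j+1}\sim\frac{(t+1)^3}{t}\log b_j .$$

For large $D$, choose $j$ with $x_j\le D<x_{j+1}$. Then $(S_j)$ gives a $D$-system with excess at least

$$E_j-\log_2D\ge D^{(t/(t+1))^3-o(1)}.$$

Taking $t$ large in terms of $\varepsilon$ completes the proof. ∎

*Remark* 3.1. Marking different branches by different primes resembles the known constructions of many disjoint progressions with distinct moduli; see [ES] and [C03].

The proof of Theorem 1.4 uses the fact that an integer greater than $D$ divides at most one of the indices. The next two lemmas produce many such integers.

**Lemma 3.4.** *Let $m>D$ be a $D$-smooth integer. Then $m=uh$ with $h>1$, where:*

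(i) *every prime factor of $h$ exceeds $u$, and $u<\sqrt D$;*

(ii) *every divisor $w\le D$ of $h$ satisfies $w\le D/u$;*

(iii) *for every prime $q\mid h$, the set*

$$W(q)=\{w\in\mathbb Z^+:\ wq\mid h,\ w\le D<wq\}$$

*is nonempty.*

*Proof.* Call a prime $q$ *critical* if $wq\mid m$ and $w\le D<wq$ for some $w$. Multiplying the prime factors of $m$ together one at a time shows that a critical prime exists. Let $p$ be the least one. Let $u$ be the largest divisor of $m$ composed of primes less than $p$, and put $h=m/u$.

Suppose that $w\mid h$ and $w\le D<wu$. Multiplying $w$ by the prime factors of $u$ one at a time would reveal a critical prime less than $p$. This proves (ii).

Since $p$ is critical, there are $u_0\mid u$ and $w$ with $wp\mid h$ and $u_0w\le D<u_0wp$. If $wp\le D$, then (ii) gives $uwp\le D$, a contradiction. Hence $w\in W(p)$.

Now $wu\le D<wp$, so $p>u$. Also $p\le D$, so $pu\le D$ by (ii). This proves (i).

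Let $q$ be any prime factor of $h$, so that $q\ge p$. If $wq\mid h$, then $w\in W(q)$. Otherwise $q\mid w$, and $wp/q\in W(q)$. This proves (iii). ∎

Every $w\in W(q)$ exceeds $1$, because $q\le D$.

**Lemma 3.5.** *Let $D\ge16$, let $u$ and $h$ be as in Lemma 3.4, and let $y\le u$ be a positive integer. Put*

$$\psi(w)=\omega(w)+\frac{\log P^-(w)}{\log(y+1)},\qquad\theta(q)=\sum_{w\in W(q)}\psi(w).$$

*Then $\sum_{q\mid h}1/\theta(q)\ll\log\log D$, where $q$ runs over primes and the implied constant is absolute.*

*Proof.* Let $q_1<\dots<q_s$ be the prime factors of $h$. They are all at least $y+1$, so $\theta(q_r)\ge2$ for every $r$.

We first show that

$$\theta(q_r)\ge r/2.\tag{3.3}$$

Suppose that exactly $\beta$ of the primes $q_1,\dots,q_{r-1}$ divide no element of $W(q_r)$, and let $B$ be their product. Let $w$ be the least element of $W(q_r)$, and put $P=P^-(w)$. By minimality, $(w/P)q_r\le D$.

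Suppose that $P\le B$, so that $(w/P)Bq_r>D$. Multiply $w/P$ by the prime factors of $B$ one at a time, and stop at the first product $v$ with $vq_r>D$. The last prime used is less than $q_r$, so $v\le D$. Also $vq_r\mid h$. Thus $v\in W(q_r)$, although $v$ has a prime factor in common with $B$. This is a contradiction.

Hence $P>B\ge(y+1)^\beta$. Each of the other $r-1-\beta$ primes divides some element of $W(q_r)$. Therefore $\theta(q_r)\ge(r-1-\beta)+\beta=r-1$. Together with $\theta(q_r)\ge2$, this gives (3.3).

Next suppose that $r\ge\log_2D+2$, and let $i\ne r$. Start with $v=q_i\le D$. As long as $vq_r\le D$, multiply $v$ by a new prime $q_l$ with $l<r$ and $l\ne i$. This keeps $v\le D$. At least $\log_2D$ such primes are available, so the process ends with an element of $W(q_r)$ divisible by $q_i$. Consequently $\theta(q_r)\ge s-1\ge s/2$.

Combining the two bounds, we get

$$\sum_{r=1}^s\frac1{\theta(q_r)}\le\sum_{r<\log_2D+2}\frac2r+2\ll\log\log D.\qquad∎$$

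*Remark* 3.2. Fornal and Y.-C. Sun [FS] also exploit the fact that a modulus with many prime factors has many divisors near $D$. They combine it with Fourier positivity, where we use Theorem 2.2.

*Proof of Theorem 1.4.* Let (1.1) be a disjoint system with $\gcd(n_i,n_j)\le D$ for all $i\ne j$. Let $m_i$ be the largest $D$-smooth divisor of $n_i$. The integers $n_i/m_i$ are pairwise coprime. By Theorem 2.2 with $z=D$, at most $D$ values of $i$ satisfy $m_i\le D$.

For each remaining $i$, write $m_i=u_ih_i$ as in Lemma 3.4. For $y=1,2,4,\dots$ with $y<\sqrt D$, let $J_y$ be the set of those $i$ with $y\le u_i<2y$. We will show that

$$|J_y|\ll\frac{D(\log\log D)^2}{\log(y+1)}.\tag{3.4}$$

The sum of $1/\log(y+1)$ over these values of $y$ is $\ll\log\log D$, so (3.4) implies the theorem.

Fix $y$ with $J_y\neq\emptyset$, and put $\ell=\log(y+1)$. Form a graph on $J_y$ by joining distinct $i$ and $j$ when $\gcd(h_i,h_j)>1$.

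We claim that every independent set in this graph has at most $3y$ vertices. Indeed, at most $y$ of its vertices have $h_i$ divisible by a prime in $(y,2y]$. For the others, the integers $n_i/u_i$ are pairwise coprime. They have no prime factor $\le2y$, by Lemma 3.4(i) and because $2y\le D$. Theorem 2.2 with $z=2y$ gives $\sum1/u_i\le1$ over these vertices, so there are at most $2y$ of them.

For a prime $q$, let $d(q)$ be the number of $i\in J_y$ with $q\mid h_i$. The number of ordered pairs of equal or adjacent vertices is at most $\sum_qd(q)^2$. By Turán's theorem, there is an independent set of size at least $|J_y|^2/\sum_qd(q)^2$. Hence

$$|J_y|^2\le3y\sum_qd(q)^2.\tag{3.5}$$

Write $W_i(q)$ and $\theta_i(q)$ for the objects of Lemmas 3.4 and 3.5 attached to $h_i$. For a fixed $q$, the sets $W_i(q)$ are pairwise disjoint, because an integer $wq>D$ cannot divide two of the indices. By Lemma 3.4, their elements satisfy $1<w\le T:=D/y$ and $P^-(w)>y$. Therefore

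$$\sum_{i\in J_y,\ q\mid h_i}\theta_i(q)\le\Psi:=\sum_{\substack{1<w\le T\\P^-(w)>y}}\psi(w).$$

The Cauchy–Schwarz inequality and Lemma 3.5 now give

$$\sum_qd(q)^2\le\Psi\sum_{i\in J_y}\ \sum_{q\mid h_i}\frac1{\theta_i(q)}\ll\Psi\,|J_y|\log\log D.\tag{3.6}$$

To bound $\Psi$, we use the standard sieve estimate (see [HR, Theorem 2.2]): for $Y,z\ge1$, the number of integers in $(1,Y]$ with no prime factor $\le z$ is $O(Y/\log(z+1))$. Summing over the same $w$ as in $\Psi$, and using the estimates of Chebyshev and Mertens, we obtain

$$\sum_w\omega(w)\ll\sum_{y<q\le T}\Big(1+\frac{T}{q\ell}\Big)\ll\frac T\ell\log\log D$$

and

$$\sum_w\log P^-(w)\ll\sum_{q\le T}\Big(1+\frac{T}{q\log q}\Big)\log q\ll T\log\log D .$$

Thus $\Psi\ll D\log\log D/(y\ell)$. Together with (3.5) and (3.6), this gives (3.4), and the theorem follows. ∎

## References

[C03] E. S. Croot, *On non-intersecting arithmetic progressions*, Acta Arith. **110** (2003), 233–238.

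[ES] P. Erdős and E. Szemerédi, *On a problem of P. Erdős and S. Stein*, Acta Arith. **15** (1968), 85–90.

[FS] J. Fornal and Y.-C. Sun, *On the problem of large gcd for disjoint residue classes*, preprint (2026), arXiv:2607.24655.

[GLTa] V. Gruslys, I. Leader and T. S. Tan, *Tiling with arbitrary tiles*, Proc. London Math. Soc. **112** (2016), 1019–1039.

[GLTo] V. Gruslys, I. Leader and I. Tomon, *Partitioning the Boolean lattice into copies of a poset*, J. Combin. Theory Ser. A **161** (2019), 81–98.

[HR] H. Halberstam and H.-E. Richert, *Sieve Methods*, Academic Press, London, 1974.

[MS] L. Margolis and O. Schnabel, *The Herzog–Schönheim conjecture for small groups and harmonic subgroups*, Beitr. Algebra Geom. **60** (2019), 399–418.

[M26] M. Menon, *Two questions on $G$-harmonic tuples*, preprint (2026), arXiv:2608.15873.

[O07] K. O'Bryant, *On Z.-W. Sun's disjoint congruence classes conjecture*, in: Combinatorial Number Theory, de Gruyter, Berlin, 2007; arXiv:math/0604347.

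[S06] Z.-W. Sun, *Finite covers of groups by cosets or subgroups*, Internat. J. Math. **17** (2006), 1047–1064.

[Z08] W.-J. Zhu, *On Sun's conjecture concerning disjoint cosets*, Int. J. Mod. Math. **3** (2008); arXiv:0807.2207.
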